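\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prb}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{\mathord{\it CP}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ans}{ans}
\DeclareMathOperator{\polylog}{polylog}

\title{Closest Pair Queries in Vertical Slabs in Linear Space and Nearly
Logarithmic Time, and Tight Bounds for Bounded Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in $\R^d$, for a constant $d\geq 2$. We show
that $S$ can be stored in $O(n)$ space so that the closest pair in any vertical
query slab is found in $O(\log^{1+\eps} n)$ time, for any constant $\eps>0$.
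The best previous query time in linear space was $O(n^{1/2+\eps})$. With
$O(n\log\log n)$ space, the query time becomes $O(\log n)$, for which
$O(n\log n)$ space was used before. In the plane, we obtain linear space and
polylogarithmic query time for all axes-parallel rectangles.

We also determine, up to a constant factor, how many different closest pairs
can occur in the slabs defined by $m+1$ vertical hyperplanes that split $S$
evenly, when $S$ has spread at most $\Phi$. These results answer both open
problems stated by Biniaz \emph{et al.}
\end{abstract}

\section{Introduction}

Fix an integer constant $d\geq 2$. For a real number $a$, let $H_a$ be the
\emph{vertical hyperplane} $\{x\in\R^d : x_1=a\}$. For $a<b$, the closed region
between $H_a$ and $H_b$ is the \emph{vertical slab}
$\llbracket H_a,H_b\rrbracket$. Let $S$ be a set of $n\geq2$ points in $\R^d$
in \emph{general position}: the first coordinates are distinct, and so are the
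pairwise Euclidean distances. We write $\CP(S,H_a,H_b)$ for the closest pair of
$S\cap\llbracket H_a,H_b\rrbracket$, or $\infty$ if there is none.

Let $m$ be a divisor of $n$, and let $H_{a_1},\ldots,H_{a_{m+1}}$ be
hyperplanes that avoid $S$ and split it, from left to right, into $m$
\emph{blocks} of $n/m$ points. Put
\[ A(S,m)=\{\CP(S,H_{a_i},H_{a_j}) : 1\leq i<j\leq m+1\}, \]
and let $f_d(n,m)$ be the maximum of $|A(S,m)|$ over all sets of $n$ points.
Biniaz \emph{et al.}~\cite{biniaz}, extending work of Sharathkumar and
Gupta~\cite{sg}, determined this function. Their bounds can be written as
\begin{equation}\label{eq:known}
 f_d(n,m)=\Theta\left(n\log(1+m^2/n)\right).
\end{equation}

The \emph{spread} of $S$ is its diameter divided by its closest pair distance.
The first open problem in~\cite{biniaz} asks for $f_d(n,m,\Phi)$, the same
maximum taken over sets of spread at most $\Phi$. The smallest possible spread
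of $n$ points is $\Theta(n^{1/d})$, by a volume argument and the example of a
grid. Thus the following theorem covers all values of $\Phi$, except those
within a constant factor of the minimum.

\begin{thm}\label{thm:spread}
For every $d\geq2$ there is a constant $C$ such that, for all $n$, $m$, and
$\Phi\geq Cn^{1/d}$,
\[ f_d(n,m,\Phi)=\Theta\left(m+n\log\left(1+\frac{m^2N}{n^2}\right)\right),
 \qquad\mbox{where } N=\min\{n,\Phi^{d-1}\}. \]
That is:
\begin{enumerate}
\item If $m\leq n/N$, then $f_d(n,m,\Phi)=\Theta(m)$.
\item If $n/N\leq m\leq 2n/\sqrt N$, then $f_d(n,m,\Phi)=\Theta(m^2N/n)$.
\item If $m\geq 2n/\sqrt N$, then $f_d(n,m,\Phi)=\Theta(n\log(m^2N/n^2))$.
\end{enumerate}
\end{thm}

In particular, spread $O(n^{1/(d-1)})$ suffices to attain (\ref{eq:known}) for
every $m$.

\subsection{Motivation and related work}

A \emph{range closest pair query} specifies a region $R$ and asks for the
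closest pair of $R\cap S$. In the plane, Xue \emph{et al.}~\cite{xue} answer
such queries for vertical slabs in $O(\log n)$ time and $O(n\log n)$ space, and
for axes-parallel rectangles in $O(\log^2n)$ time and $O(n\log^2n)$ space. Bae
and Smid~\cite{bae} give better bounds for fat rectangles. Chan \emph{et
al.}~\cite{crx} study higher dimensions, and prove a conditional lower bound
for axes-parallel boxes when $d\geq3$.

The slab structure of~\cite{xue} stores every possible answer, and by
(\ref{eq:known}) there can be $\Theta(n\log n)$ of them. Biniaz \emph{et
al.}~\cite{biniaz} store only $A(S,\sqrt n)$, and obtain $O(n)$ space and
$O(n^{1/2+\eps})$ query time in any constant dimension. We know of no later
improvement. Their second open problem asks whether linear space allows
$o(\sqrt n)$, or even polylogarithmic, query time. Our main result shows that
it does.

\begin{thm}\label{thm:slab}
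Let $d\geq2$ and $\eps>0$ be constants, and let $S$ be a set of $n$ points in
$\R^d$. Vertical slab closest pair queries on $S$ can be answered
\begin{enumerate}
\item in $O(\log^{1+\eps}n)$ time by a data structure of size $O(n)$, and
\item in $O(\log n)$ time by a data structure of size $O(n\log\log n)$.
\end{enumerate}
\end{thm}

The size in the first part is optimal. The time in the second part is optimal
for algorithms that inspect the slab by comparisons, since there are at least
$n-1$ different answers. We do not know how to attain both bounds at once.

Linear space structures for three-sided and general rectangles were also
suggested in~\cite{biniaz} as a direction for research. We obtain them in the
plane.

\begin{thm}\label{thm:rect}
Every set $S$ of $n$ points in $\R^2$ has a data structure of size $O(n)$ that
reports the closest pair of $R\cap S$ in $\polylog(n)$ time, for any bounded or
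unbounded axes-parallel rectangle $R$.
\end{thm}

The idea behind Theorem~\ref{thm:slab} is to represent all $O(n\log n)$
possible answers with a constant number of bits each. We divide them into small
groups, in such a way that a query can identify the group that contains its
answer. We cannot afford to store the members of the groups. However, the group
of a given pair is easy to compute, and we recover the members by
\emph{inverting} this function.

Time-space tradeoffs for function inversion are due to Hellman~\cite{hellman}
and Fiat and Naor~\cite{fn}; see~\cite{kk} for recent progress. Aronov
\emph{et al.}~\cite{acdi} used them for range searching in implicit sets, and
Section~\ref{sec:rect} follows their approach. They have also been used to save
space in nearest neighbor search~\cite{mccauley} and text
indexing~\cite{bbm}.

The closest precedents for Section~\ref{sec:ds} are the succinct indexes of
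Bose \emph{et al.}~\cite{bose} for point location, which apply planar
separators at two levels, and of Farzan \emph{et al.}~\cite{fmr} for range
maxima. These indexes either choose the order in which the items are stored or
assume range reporting on the items. Neither is available for our implicit
pairs. For the related range LCP problem on strings, Abedin \emph{et
al.}~\cite{abedin} obtain the same bounds as in the first part of
Theorem~\ref{thm:slab}.

\subparagraph{Organization.}
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of
Theorem~\ref{thm:spread}. Theorem~\ref{thm:slab} is proved in
Section~\ref{sec:ds} and Theorem~\ref{thm:rect} in Section~\ref{sec:rect};
these do not depend on the two preceding sections. Section~\ref{sec:future}
lists what remains open.

\subparagraph{Notation and Terminology.}
Logarithms are binary, $[k]=\{1,\ldots,k\}$, and $\|\cdot\|$ is the Euclidean
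norm. Left and right refer to the first coordinate. We use a RAM in which a
cell holds an input coordinate or an integer of $O(\log n)$ bits, with the
usual arithmetic and bitwise operations on such integers. Real numbers are used
only to compare coordinates, their differences, and squared distances. The
\emph{size} of a structure is its number of cells, so $O(n\log n)$ bits have
size $O(n)$. Section~\ref{sec:ds} packs several short integers into one cell;
Section~\ref{sec:rect} does not. All query times are worst-case. As
in~\cite{biniaz}, we do not analyze preprocessing time.

\section{Upper bounds on $f_d(n,m,\Phi)$}\label{sec:upper}

In this section and the next, $B=n/m$ is the block size and
$N=\min\{n,\Phi^{d-1}\}$. The bound in Theorem~\ref{thm:spread} then reads
$\Theta(m+n\log(1+N/B^2))$. We first show that bounded spread makes every
answer local.

\begin{lem}\label{lem:local}
There is a constant $c_1$ with the following property. If $S$ has spread at
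most $\Phi$ and $pq$ is the closest pair in some vertical slab, then at most
$c_1N$ points of $S$ lie between the vertical hyperplanes through $p$ and $q$.
\end{lem}

\begin{proof}
Scale $S$ so that its closest pair distance is $1$. Then $\delta=\|p-q\|$
satisfies $1\leq\delta\leq\Phi$. The points in question lie in a
$\delta\times\Phi\times\cdots\times\Phi$ box and have pairwise distances at
least $\delta$. By a volume argument, there are $O((\Phi/\delta)^{d-1})$ of
them. There are also at most $n$.
\end{proof}

\begin{thm}\label{thm:upper}
We have $f_d(n,m,\Phi)=O(m+n\log(1+N/B^2))$.
\end{thm}

\begin{proof}
A pair of $A(S,m)$ with endpoints in blocks $i\leq j$ is the closest pair of
blocks $i,\ldots,j$. By Lemma~\ref{lem:local}, these are at most
$\ell=\lfloor c_1N/B\rfloor+2$ blocks.

If $m>2\ell$, choose $O(m/\ell)$ windows of $2\ell$ consecutive blocks so that
any $\ell$ consecutive blocks lie in one window. Applying (\ref{eq:known}) to
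each window gives
\[ |A(S,m)|=O(m/\ell)\cdot f_d(2\ell B,2\ell)=O(n\log(1+2\ell/B)). \]
If $m\leq2\ell$, this bound follows from (\ref{eq:known}) directly. Finally,
\[ n\log(1+2\ell/B)\leq n\log(1+4/B)+n\log(1+2c_1N/B^2)
   =O(m+n\log(1+N/B^2)).\qedhere \]
\end{proof}

\section{Lower bounds on $f_d(n,m,\Phi)$}\label{sec:lower}

As in~\cite{biniaz}, we use projected hypercubes whose horizontal step sizes
differ. To keep the spread small, we pack the hypercubes into an integer grid
at constant density, and break the resulting ties by a slight shear. Put
$D=d-1$.

\subsection{One thin sheet}

\begin{lem}\label{lem:sheet}
For all integers $B\geq1$ and $\mu\geq8$, there is a set $P$ of $\mu B$ points
in $\R^d$ such that
\begin{enumerate}
\item all distances in $P$ are at least $1/2$, and $P$ lies in a box whose
first side has length $1$ and whose other sides have length $17(\mu B)^{1/D}$,
\item $|A(P,\mu)|=\Omega(\mu B\log(1+\mu/B))$.
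\end{enumerate}
\end{lem}

\begin{proof}
Let $g=\min\{B,\lfloor\mu/8\rfloor\}$, and let $k$ be the largest integer with
$2g\cdot4^k\leq\mu$. Note that $k\geq1$.

\paragraph{Construction of the point set:}
There is one point for each $(t,h)$ with $0\leq t<\mu$ and $0\leq h<B$; it will
lie in block $t$. Its \emph{step} is $s=g+(h\bmod g)$, so $g\leq s<2g$. We can
write, in exactly one way,
\[ t=o+s\left(4^kq+\sum_{i=0}^{k-1}(\beta_i+2\gamma_i)4^i\right),
 \qquad 0\leq o<s,\quad q\geq0,\quad \beta,\gamma\in\{0,1\}^k . \]
The points with the same $(h,o,q,\gamma)$ form a \emph{cluster}. Since
$s4^k\leq\mu$, each $h$ gives at most
$s\lceil\mu/(s4^k)\rceil2^k\leq2\mu/2^k$ clusters. Thus there are at most
$M=2\mu B/2^k$ clusters, and $M\geq1$.

For $0\leq i<k$, write $k-1-i=\alpha D+j$ with $0\leq j<D$, and let
$w_i\in\Z^D$ be $2^\alpha$ times the $(j+1)$-st unit vector. Let
$W=2^{\lceil k/D\rceil}$. The $2^k$ subset sums of these vectors are distinct
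and lie in $[0,W)^D$. Moreover, $\|w_i\|$ divides $\|w_{i'}\|$ whenever
$i'\leq i$.

Give the clusters distinct base points in
$2W\cdot\{0,\ldots,\lceil M^{1/D}\rceil-1\}^D$, and let $y(t,h)$ be the base
point of the cluster of $(t,h)$ plus $\sum_i\beta_iw_i$. These are distinct
integer points in a cube of side
$2W\lceil M^{1/D}\rceil\leq16(\mu B)^{1/D}$, and points from different clusters
are more than $W$ apart. For a sufficiently small $\eta>0$, define
\[ p(t,h)=\bigl(\eta t,\ y(t,h)-\eta t\mathbf 1\bigr)\in\R^d , \]
where $\mathbf 1=(1,\ldots,1)$. The first property holds with room to spare. If
$z=y(t',h')-y(t,h)$ and $\Delta=t'-t$, then
\begin{equation}\label{eq:shear}
 \|p(t',h')-p(t,h)\|^2=\|z\|^2-2\eta\Delta\langle z,\mathbf 1\rangle
   +d\eta^2\Delta^2 .
\end{equation}

\paragraph{The main claim:}
Suppose that $(t,h)$ has step $s$ and $\beta_i=0$, and that $T=s4^i$ satisfies
$t+T<\mu$. We claim that the closest pair of blocks $t,\ldots,t+T$ has one
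endpoint in block $t$ and the other in block $t+T$.

Let $\omega=\|w_i\|<W$. The points $p(t,h)$ and $p(t+T,h)$ have $z=w_i$, so
their squared distance is $\omega^2-2\eta T\omega+d\eta^2T^2$. It suffices to
show that every pair with $|\Delta|<T$ is longer. This is clear if its points
are in different clusters. Otherwise, let $i'$ be the largest index at which
their vectors $\beta$ differ. Then
\[ 2g\cdot4^i>T>|\Delta|\geq g\left(4^{i'}-\frac{4^{i'}-1}{3}\right)
   >\frac23\,g\cdot4^{i'}, \]
so $i'\leq i$. Hence $z$ is a nonzero vector whose coordinates are multiples of
$\omega$. Either $\|z\|>\omega$, or $\|z\|=\omega$ and
$|\langle z,\mathbf 1\rangle|=\omega$. In both cases, (\ref{eq:shear}) and
$|\Delta|<T$ show that the pair is strictly longer when $\eta$ is small. As the
inequalities are strict, the claim survives a perturbation of $P$ into general
position.

\paragraph{Completing the proof:}
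By the claim, different pairs $(t,T)$ give different elements of $A(P,\mu)$.
The $gk$ numbers $T=s4^i$, with $g\leq s<2g$ and $0\leq i<k$, are distinct. For
each of them, at least $\mu/2$ values of $t$ lie in complete periods of length
$s4^k$. Half of these have $\beta_i=0$, and then $t+T$ is in the same period.
Therefore $|A(P,\mu)|\geq gk\mu/4$.

If $g=B$, then $k=\Omega(\log(1+\mu/B))$, and we are done. Otherwise,
$gk\mu=\Omega(\mu^2)$, and $\mu B\log(1+\mu/B)=O(\mu^2)$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:lower}
If $C$ is a sufficiently large constant and $\Phi\geq Cn^{1/d}$, then
$f_d(n,m,\Phi)=\Omega(m+n\log(1+N/B^2))$.
\end{thm}

\begin{proof}
A slightly perturbed grid has spread at most $\Phi$. Disjoint slabs of two
blocks have different closest pairs, so $f_d(n,m,\Phi)=\Omega(m)$.

Let $c<1$ be a small positive constant, and let
$\mu=\lfloor cN/B\rfloor\leq m$. If $\mu<8$, then
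$n\log(1+N/B^2)=O(mN/B)=O(m)$, and we are done. Otherwise
$\mu\geq cN/(2B)$. Take $\lceil m/\mu\rceil$ copies of the set in
Lemma~\ref{lem:sheet}, translated by $0,2,4,\ldots$ in the first coordinate,
and keep the first $m$ blocks. The complete copies give
\[ \lfloor m/\mu\rfloor\cdot\Omega(\mu B\log(1+\mu/B))
   =\Omega(n\log(1+N/B^2)) \]
different closest pairs. All distances are at least $1/2$. Since
$\mu B\leq c\Phi^D$ and $n/N\leq\Phi/C$, the diameter is at most
\[ 2\lceil m/\mu\rceil+17\sqrt d\,(\mu B)^{1/D}
   \leq\frac{8\Phi}{cC}+17\sqrt d\,c^{1/D}\Phi . \]
This is at most $\Phi/4$ if we first choose $c$ small and then $C$ large. After
a final perturbation into general position, the spread is at most $\Phi$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove
Theorem~\ref{thm:spread}.

\section{The Data Structure}\label{sec:ds}

Number the points of $S$ from left to right, and identify each point with its
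number. Two binary searches turn a query slab into an interval $[i,j]$ of
numbers. A pair $(u,v)$ is \emph{inside} $[i,j]$ if $i\leq u<v\leq j$. It is a
\emph{candidate} if it is the closest pair of the points $u,\ldots,v$. The
answer to a query is the shortest candidate inside $[i,j]$. The first
coordinate plays no further special role, so our results hold for intervals in
any linear order on $S$, such as an order by time stamps.

We use the following published results.

\begin{lem}\label{lem:tools}
\begin{enumerate}
\item \emph{(Rank and select~\cite{clark}.)} A string of $k$ bits can be stored
in $O(k)$ bits so that the number of ones in a prefix, and the position of the
$z$-th one, are found in $O(1)$ time.
\item \emph{(Minimal perfect hashing~\cite{ht}.)} For every $P\subseteq[k]$,
some bijection from $P$ to $[|P|]$ can be stored in $O(|P|+\log k)$ bits and
evaluated in $O(1)$ time.
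\item \emph{(Range successor.)} An array holding a permutation of $[n]$ can be
stored so that the successor and the predecessor of a given number among the
entries of a given subarray are found in time $\tau$. Here $\tau=O(\log^\eps
n)$ with size $O(n)$~\cite{nn}, and $\tau=O(\log\log n)$ with size
$O(n\log\log n)$~\cite{zhou}.
\item \emph{(Point location.)} Consider a partition of a square into $q$
axes-parallel rectangles. A structure of $O(q)$ pointers and coordinates
locates a point in $O(\log q)$ steps, using only comparisons between
coordinates~\cite{st}. If all coordinates are integers in $[O(n)]$, a structure
of size $O(q)$ locates a point in $O(\log\log n)$ time~\cite{chanpl}.
\item \emph{(Separators~\cite{lt}.)} For $r\geq1$, every planar graph with $k$
vertices has a set of $O(k/\sqrt r)$ vertices whose removal leaves components
with at most $r$ vertices each.
\end{enumerate}
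\end{lem}

\subsection{Listing the candidates}

The next lemma takes the place of the well-separated pair decomposition used
in~\cite{biniaz}. Its proof combines two standard devices: shifted quadtrees
(see, e.g.,~\cite{chanann}) and charging to light children.

\begin{lem}\label{lem:cover}
There are $2^d$ orderings of $S$ and $O(n)$ pairs $(Y_h,Z_h)$ of nonempty
subsets of $S$ such that
\begin{enumerate}
\item each $Y_h$ and each $Z_h$ is an interval in one of the orderings,
\item $\sum_h|Y_h|=O(n\log n)$,
\item any two points of $S$ can be labeled $p$ and $q$ so that, for some $h$,
we have $p\in Y_h$, $q\in Z_h$, and $\diam(Z_h)<\|p-q\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale and translate $S$ so that it lies in $[0,1/3)^d$ and has diameter less
than $1/3$. For each $s\in\{0,1/3\}^d$, place $S+s$ in the quadtree of
half-open dyadic cells of $[0,1)^d$, and order $S$ by a depth-first traversal.
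The points in any cell form an interval of this ordering.

A cell is \emph{branching} if at least two of its children are nonempty. Each
tree has fewer than $n$ such cells. In each of them, pick a child with the most
points, and call the other nonempty children \emph{light}. Fix an integer
$\kappa$ with $2^\kappa>6\sqrt d$. For every branching cell, create all pairs
$(Y,Z)$ in which $Y$ is the point set of a light child and $Z$ is the point set
of a nonempty descendant $\kappa$ levels below the cell. This gives $O(1)$
pairs per branching cell. A light child has at most half of the points of its
parent, so a point lies in at most $\log n$ light children per tree. The first
two properties follow.

Given two points $p$ and $q$, choose $k\geq0$ with
$2^{-k}/6\leq\|p-q\|<2^{-k}/3$. The sets $2^{-k}\Z$ and $2^{-k}\Z-1/3$ are at
distance $2^{-k}/3$. Thus, in each coordinate, the closed interval spanned by
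$p$ and $q$ misses one of them. So, for some $s$, the smallest cell containing
$p+s$ and $q+s$ has side at most $2^{-k}\leq6\|p-q\|$. This cell is branching,
and one of the two points, say $p$, lies in a light child. The descendant
$\kappa$ levels below that contains $q$ has diameter at most
$6\sqrt d\,\|p-q\|/2^\kappa<\|p-q\|$.
\end{proof}

\begin{lem}\label{lem:list}
The candidates can be numbered $1,\ldots,K$, where $K=O(n\log n)$, so that the
candidate with a given number is found in $O(\tau)$ time. This uses $2^d$ range
successor structures and $O(n)$ further cells.
\end{lem}

\begin{proof}
For $p\in Y_h$, the \emph{triple} $(h,p,+)$ names the pair formed by $p$ and
its successor among the numbers in $Z_h$, if that exists. The triple $(h,p,-)$
does the same with the predecessor. There are $O(n\log n)$ triples.

Given a candidate, take $p$, $q$, and $h$ from Lemma~\ref{lem:cover}. No point
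of $Z_h$ is numbered strictly between $p$ and $q$, because it would be closer
to $q$ than $p$ is. Hence some triple names the candidate.

List the triples by $h$, then by the position of $p$ in $Y_h$, and then by
sign. Store the orderings, the ends of all intervals, and two bit strings
indexed by the list. One string marks the first triple of each $h$. The other
marks exactly one triple for each candidate. Rank and select operations recover
the $z$-th marked triple of the second string in $O(1)$ time. One range
successor query then gives the pair that it names.
\end{proof}

\subsection{Dividing the candidates into groups}

For a set $L$ of candidates, let $\ans_L(i,j)$ be the shortest pair of $L$
inside $[i,j]$, if there is one. By the definition of a candidate,
\begin{equation}\label{eq:self}
 \ans_L(u,v)=(u,v)\qquad\mbox{for all }(u,v)\in L .
\end{equation}
We view a query $[i,j]$ as an integer point in the square
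$Q=[1/2,n+1/2]^2$. An \emph{$L$-map} is a partition of $Q$ into axes-parallel
rectangles, each side of which lies on the boundary of $Q$ or on a line
$x=u+1/2$ or $y=v-1/2$ with $(u,v)\in L$.

\begin{lem}\label{lem:groups}
Let $L$ be a set of $k$ candidates, and let $r\geq1$ be an integer.
\begin{enumerate}
\item There is an $L$-map with $O(k+1)$ rectangles, in each of which $\ans_L$
is constant or undefined throughout. We call it the \emph{answer map} of $L$.
\item There are a set $X\subseteq L$ of size $O(k/\sqrt r)$, a partition of
$L\setminus X$ into $O(1+k/\sqrt r)$ \emph{groups} of at most $2r$ pairs, and
an $L$-map with $O(1+k/\sqrt r)$ rectangles, each labeled with at most one
group, with the following property. If $\ans_L(i,j)\in L\setminus X$, then the
rectangle containing $(i,j)$ is labeled with the group of $\ans_L(i,j)$. We
call this map the \emph{group map} of $L$.
\end{enumerate}
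\end{lem}

\begin{proof}
We start with a known reduction to vertical ray shooting (see~\cite{fmr}).

\paragraph{The segments:}
If a pair is the answer for an interval, it is also the answer for each
subinterval that it is inside. Together with (\ref{eq:self}), this shows that
for $e=(u,v)\in L$, the set $\{i:\ans_L(i,v)=e\}$ is an interval $[\ell,u]$. If
$\ell>1$, then $\ans_L(\ell-1,v)$ has left endpoint $\ell-1$. Represent $e$ by
the open horizontal segment from $(\ell-1/2,v-1/2)$ to $(u+1/2,v-1/2)$. These
segments are pairwise disjoint, and we identify them with the pairs.

The downward ray from $(i,j)$ first hits $\ans_L(i,j)$. Indeed, if
$\ans_L(i,j)=e=(u,v)$, then $\ans_L(i,v')=e$ for all $v\leq v'\leq j$. So the
ray hits $e$, and it hits no segment above $e$. If $\ans_L(i,j)$ is undefined,
the ray hits nothing.

The \emph{vertical decomposition} of a subset $X\subseteq L$ is obtained by
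drawing walls up and down from the endpoints of its segments, until they meet a
segment of $X$ or the boundary of $Q$. It is an $L$-map with $O(|X|+1)$
rectangles. Taking $X=L$ proves the first part.

\paragraph{The groups:}
Let $G$ be the graph on $L$ in which two segments are adjacent if some vertical
line $x=i$, with $i$ an integer, meets them consecutively. Drawing the edges
along these lines and contracting the segments shows that $G$ is planar. Let
$X$ be a set of $O(k/\sqrt r)$ segments such that the components of $G-X$ have
at most $r$ vertices.

Consider a rectangle $\Delta$ of the vertical decomposition of $X$. Clip the
segments of $L\setminus X$ to the interior of $\Delta$, and project them to the
$x$-axis. Each connected component of the union of the projections, together
with the segments that form it, is a \emph{run}. Two overlapping projections
share an integer $i$, and the segments that meet the line $x=i$ within $\Delta$
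form a path in $G-X$. Hence the segments of a run belong to one component of
$G-X$.

A run is \emph{outer} if it extends to the left or right side of $\Delta$, and
\emph{inner} otherwise. There are at most two outer runs in $\Delta$. A segment
in an inner run lies entirely in $\Delta$, so it belongs to no other run. We
form two kinds of groups.
\begin{itemize}
\item For each component of $G-X$, its segments that belong to outer runs form
a group, if there are any.
\item In each $\Delta$, scan the inner runs from left to right and collect
their segments. Close the current group as soon as it has at least $r$
segments, or when the inner runs are exhausted.
\end{itemize}
These groups partition $L\setminus X$, each has at most $2r$ segments, and all
segments of a run are in the same group.

\paragraph{The map:}
Cut each $\Delta$ vertically at the right end of every run whose group differs
from that of the next run. Label each part with the group of the runs in it, if
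any. If the inner runs of $\Delta$ have $k_\Delta$ segments, then $\Delta$ has
at most $3+k_\Delta/r$ parts. The result is an $L$-map with $O(1+|X|+k/r)$
rectangles, and each group labels at least one of them.

Suppose that $e=\ans_L(i,j)\in L\setminus X$. The downward ray from $(i,j)$
meets no wall and no other segment before it hits $e$. So $e$ belongs to the
run that contains $i$ in the rectangle $\Delta$ containing $(i,j)$, and the
label is correct.
\end{proof}

\subsection{Recovering the members of a group}

The next lemma is Hellman's method for permutations~\cite{hellman}, in the form
given by Munro \emph{et al.}~\cite{mrrr}. We include the short proof.

\begin{lem}\label{lem:perm}
Let $\pi$ be a permutation of $[k]$ and let $t\geq1$ be an integer. With
$O(k+(k/t)\log k)$ stored bits, any value $\pi^{-1}(z)$ can be computed with
$O(t)$ evaluations of $\pi$ and $O(t)$ further time.
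\end{lem}

\begin{proof}
On each cycle of length $\ell>t$, mark $\lceil\ell/t\rceil$ elements so that
consecutive marks are at most $t$ steps apart. Record the marks in a bit
string. In an array indexed by the rank of a mark, store the preceding mark on
its cycle. Given $z$, iterate $\pi$ until we are at a mark or have returned to
$z$. At a mark, jump to the preceding mark and iterate until we reach $z$. In
both cases, the last element before $z$ is $\pi^{-1}(z)$.
\end{proof}

Suppose that the pairs of $L$ are numbered $1,\ldots,k$. To \emph{fetch} a pair
is to compute its endpoints from its number.

\begin{lem}\label{lem:access}
In the setting of Lemma~\ref{lem:groups}, let $t\geq1$ be an integer. The
members of each group can be ordered so that the following holds. With
\[ O\left(k+\left(1+k/\sqrt r+k/t\right)\log(2k)\right) \]
stored bits, the $z$-th member of any given group can be computed with $O(t)$
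fetches, $O(t)$ point locations in the group map, and $O(t)$ further time.
\end{lem}

\begin{proof}
Give each group $P$ an interval $\{o_P+1,\ldots,o_P+|P|\}$, so that these
intervals partition $\{|X|+1,\ldots,k\}$. Store $o_P$, $|P|$, and a minimal
perfect hash function $\varphi_P$ for the numbers of the pairs in $P$. Store
also a bit string that marks the numbers of the pairs in $X$. Define a
permutation $\pi$ of $[k]$ by
\[ \pi(x)=\begin{cases}
 \mbox{the rank of $x$ among the marked numbers} & \mbox{if $x$ is marked,}\\
 o_P+\varphi_P(x) & \mbox{if pair number $x$ is in the group $P$.}
\end{cases} \]
To evaluate $\pi$ at an unmarked $x$, fetch the pair $(u,v)$ with this number
and locate the point $(u,v)$ in the group map. By (\ref{eq:self}), the label
found there is the group $P$ of this pair. Thus an evaluation costs at most one
fetch, one point location, and $O(1)$ further time.

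We define the $z$-th member of $P$ to be the pair with number
$\pi^{-1}(o_P+z)$. We compute this number by Lemma~\ref{lem:perm}, and fetch
the pair.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slab}}

We may assume that $n$ is large. Put $\lambda=\lceil\log\log n\rceil$.

\paragraph{The top level:}
Let $L$ be the set of all $K=O(n\log n)$ candidates. Apply
Lemma~\ref{lem:groups} with $r=\lceil\log n\rceil^2$. Then $X$, the number of
groups, and the number of rectangles in the group map all have size $O(n)$. We
store
\begin{itemize}
\item the points in sorted order and the structure of Lemma~\ref{lem:list},
\item the answer map of $X$, with its answers written explicitly, and the group
map of $L$, both with point location in $O(\log\log n)$ time,
\item the structure of Lemma~\ref{lem:access}, for a value $t$ chosen below.
\end{itemize}
Apart from the range successor structures, the size is $O(n+K/t)$. Computing
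the $z$-th member of a group will be called an \emph{access}, and $z$ is the
\emph{position} of that member. An access takes $O(t(\tau+\lambda))$ time.

Given a query $[i,j]$, two point locations yield $\ans_X(i,j)$ and at most one
group $P$. By Lemma~\ref{lem:groups}, the closest pair is the shorter of
$\ans_X(i,j)$ and $\ans_P(i,j)$, where undefined terms are ignored. It remains
to compute $\ans_P(i,j)$ with few accesses. Let $k=|P|\leq2r$, so that a
position takes $O(\lambda)$ bits.

\paragraph{Linear space:}
Use range successor structures of size $O(n)$ with $\tau=O(\log^{\eps/2}n)$,
and let $t=\lceil\log n\rceil$. The top level has size $O(n)$, and an access
takes $O(\log^{1+\eps/2}n)$ time.

Apply Lemmas~\ref{lem:groups} and~\ref{lem:access} a second time, to each group
$P$, with parameters $r'=\lambda^2$ and $t'=\lambda$. The pairs are now
numbered by their positions, so a fetch is an access. We obtain a set
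$X'\subseteq P$ and a partition of $P\setminus X'$ into subgroups. The answer
map of $X'$ and the group map of $P$ have $O(1+k/\lambda)$ rectangles.

Store both maps in the comparison-based structure of Lemma~\ref{lem:tools}(4).
Replace each coordinate $u+1/2$ or $v-1/2$ by the position of a pair $(u,v)$
that defines it, and each answer by its position. Every pointer, coordinate,
and label now takes $O(\lambda)$ bits. A comparison costs at most one access,
so a point location costs $O(\lambda)$ accesses.

Together with the structure of Lemma~\ref{lem:access}, the data for $P$ take
$O(k+\lambda)$ bits, plus one cell for their address. Over all $O(n)$ groups,
this is $O(K+n\log n)$ bits, that is, size $O(n)$.

To compute $\ans_P(i,j)$, locate $(i,j)$ in both maps. This gives
$\ans_{X'}(i,j)$ and at most one subgroup. Compute all members of this
subgroup, and return the shortest of the pairs found that is inside $[i,j]$.
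There are at most $2\lambda^2$ members. Each costs $O(\lambda)$ fetches and
point locations, hence $O(\lambda^2)$ accesses. The query time is
\[ O(\lambda^4\log^{1+\eps/2}n)=O(\log^{1+\eps}n). \]

\paragraph{Logarithmic query time:}
Use range successor structures of size $O(n\lambda)$ with $\tau=O(\lambda)$,
and let $t=\lceil(\log n)/\lambda\rceil$. The top level has size $O(n\lambda)$,
and an access takes $O(\log n)$ time. We may now spend $O(k\lambda)$ bits on
each group, but only $O(1)$ accesses on a query.

Let $U$ and $V$ be the sets of left and right endpoints of the pairs in $P$.
Store the answer map of $P$ in the comparison-based structure, with coordinates
replaced by their ranks in $U$ or $V$ and answers replaced by their positions.
This takes $O(k\lambda)$ bits. If we know how many elements of $U$ are less
than $i$ and how many elements of $V$ are at most $j$, we can locate $(i,j)$
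without any access. One access then gives $\ans_P(i,j)$.

We find these two counts by the blind search of Ferragina and
Grossi~\cite{fg}, which we describe for $U$. Store the compacted binary trie of
$U$, with all numbers written with the same $O(\log n)$ bits. An internal node
stores only the index of the bit on which it branches and pointers to its
children. A leaf stores the position of a pair with that left endpoint. Every
node also stores the ranks of its first and last leaves. This takes
$O(k\lambda)$ bits.

Descend according to the bits of $i$, and use one access to obtain the value
$u$ of the leaf reached. If $u=i$, we are done. Otherwise, let $b$ be the index
of the most significant bit in which $u$ and $i$ differ. No node on the path
branches on bit $b$, since the path follows the bits of $i$. Take the first
node on the path that is a leaf or branches on a later bit. All values below it
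agree with $u$ up to and including bit $b$, so they lie on the same side of $i$
as $u$. Every other value differs from $u$ before bit $b$, so it compares with
$i$ as it does with $u$. The count is therefore given by the ranks stored at
this node.

A query makes three accesses and takes $O(\log n)$ further time. The total size
is $O(n\lambda+K\lambda/\log n)=O(n\log\log n)$. \qed

\section{Axes-Parallel Rectangles}\label{sec:rect}

For rectangles, we keep polylogarithmically many sorted lists, so even one bit
per pair and list is too much. We therefore replace Lemma~\ref{lem:perm} by a
version of the Fiat--Naor tradeoff~\cite{fn}. We give a proof for the range of
parameters that we need.

\begin{lem}\label{lem:invert}
Let $k=n^{O(1)}$ be a prime and $t\geq1$ an integer. Let $f:\Z_k\to\Z_k$ take
each value at most $t$ times. With a data structure of size
$O(k/t+t^{O(1)})$, the set $f^{-1}(y)$ can be listed, for any $y$, with
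$O(t^{O(1)})$ evaluations of $f$ and $O(t^{O(1)}\log k)$ further time.
\end{lem}

\begin{proof}
Let $\ell=2t^2$ and $c=\lfloor k/(8\ell^2t^2)\rfloor$. If $c=0$, we can afford
to evaluate $f$ everywhere. Assume that $c\geq1$.

For a polynomial $g$ over $\Z_k$ of degree less than $2\ell$, a \emph{chain} is
a sequence $x_1,\ldots,x_\ell$ with $x_{j+1}=g(f(x_j))$. Its \emph{key} is
$f(x_\ell)$. A \emph{table} stores $g$, and the keys and first elements of at
most $c$ chains with distinct keys, sorted by key. Given $y$, compute $y_0=y$
and $y_{j+1}=f(g(y_j))$ up to $y_{\ell-1}$, look up each $y_j$, and regenerate
every chain found. This takes $O(\ell^2)$ evaluations and finds all preimages
of $y$ that lie on chains of the table.

We claim that, for every $U\subseteq\Z_k$ with $|U|\geq k/t$, some table covers
at least $ct$ elements of $U$. Choose $g$ and $c$ first elements independently
and uniformly at random. Discard a chain if one of its $f$-values repeats,
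within the chain or on another chain.

The values of $g$ are $2\ell$-wise independent. So, when we generate one or two
chains element by element, each new element is uniform and independent of the
past, as long as no $f$-value has repeated. A repetition among these at most
$2\ell$ values thus has probability at most
$\binom{2\ell}{2}t/k\leq2\ell^2t/k$. Hence a given chain is discarded with
probability at most $2c\ell^2t/k\leq1/(4t)\leq 1/4$. Its $j$-th element lies in
$U$ with probability at least $3/(4t)$. With probability at least $1/(2t)$,
that element lies in $U$ and the chain is kept. The kept chains have distinct
elements and distinct keys, and in expectation they cover at least
$c\ell/(2t)=ct$ elements of $U$. This proves the claim.

Apply the claim repeatedly to the set of elements not yet covered, until fewer
than $k/t$ remain. Store these explicitly, sorted by $f$-value. We use at most
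$k/(ct)=O(t^{O(1)})$ tables, with at most $k/t$ chains in total.
\end{proof}

The next lemma combines inversion with dyadic boxes, as in~\cite{acdi}.

\begin{lem}\label{lem:box}
Let $c$ be a constant. Consider $k=O(n\log n)$ numbered items, each consisting
of a point in $[n]^c$ and a weight. Suppose that an item can be computed from
its number in $\polylog(n)$ time. Then $O(n)$ further cells suffice to find a
lightest item in any axes-parallel query box in $\polylog(n)$ time.
\end{lem}

\begin{proof}
Add items of infinite weight to make $k$ a prime, and let
$t=\lceil\log n\rceil^{c+1}$. For each
$(h_1,\ldots,h_c)\in\{0,\ldots,\lceil\log n\rceil\}^c$, sort the items
lexicographically by
\[ \left(\lfloor x_1/2^{h_1}\rfloor,\ldots,\lfloor x_c/2^{h_c}\rfloor,
   \mbox{ weight},\mbox{ number}\right), \]
where $x$ is the point of the item. Cut this order into buckets of $t$ items
(the last may be smaller), and store the number of the first item of each
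bucket. The function that maps an item to its bucket can be evaluated by binary
search. Store the structure of Lemma~\ref{lem:invert} for it, so that any
bucket can be listed in $\polylog(n)$ time. The total size is
$O((k/t+t^{O(1)})\log^cn)=O(n)$.

A query box splits into $O(\log^cn)$ products of dyadic intervals. The items in
one such product are consecutive in one of the orders, and the first of them is
a lightest. We find it by a binary search among the first items of the buckets,
after which we list at most two buckets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Each point has a rank in the $x$-order and in the $y$-order, with ties broken
arbitrarily. A query rectangle $R$ corresponds to two intervals of ranks. By
clipping it to the bounding box of $S$, we may assume that $R$ is bounded.

\paragraph{The data structure:}
First apply Lemma~\ref{lem:box} a constant number of times, with the points of
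$S$ as items. As coordinates we use the two ranks and the position in an
ordering of Lemma~\ref{lem:cover}, and as weight we use a rank or its negative.
This lets us list the points in a rectangle one at a time. It also lets us find
the successor and predecessor of a point within any $Z_h$, in either order.

Next, create four items for each $h$ and each $p\in Y_h$. They are the pairs
formed by $p$ and its successor or predecessor in $Z_h$, in the $x$-order or
the $y$-order. The point of an item consists of the four ranks of the pair, and
its weight is the length of the pair. An item whose pair does not exist has
infinite weight. There are $O(n\log n)$ items, and we can compute each from its
number by searching the $O(n)$ prefix sums of the sizes $|Y_h|$. With a last
application of Lemma~\ref{lem:box}, we can find the shortest item that has both
endpoints in $R$. The total size is $O(n)$.

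\paragraph{Closest pairs that are not items:}
These lie near a corner; arguments of this kind appear in~\cite{bae,xue}. Let
$pq$ be the closest pair in $R$, let $\delta=\|p-q\|$, and let $h$ be as in
Lemma~\ref{lem:cover}. Suppose that $pq$ is not an item. Then some $q'\in Z_h$
lies strictly between $p$ and $q$ in the $x$-order. Since $\|q-q'\|<\delta$,
the point $q'$ is not in $R$, although its first coordinate is in the range of
$R$. Hence $q$ is within distance $\delta$ of a horizontal side of $R$. By
symmetry, it is also within distance $\delta$ of a vertical side. Thus $p$ and
$q$ are within $L_\infty$-distance $2\delta$ of some corner of $R$.

The part of $R$ within this distance of the corner lies in a square of side
$2\delta$. This square is covered by nine squares of diameter
$2\sqrt2\,\delta/3<\delta$. So that part of $R$ contains at most nine points of
$S$.

\paragraph{The query algorithm:}
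Find the shortest item in $R$. Then, for each corner, consider the horizontal
and vertical distances from the corner to the points of $S$ in the $x$-range
and the $y$-range of $R$, respectively. Among these distances, find the largest
$\rho$ such that at most nine points of $R\cap S$ are within
$L_\infty$-distance $\rho$ of the corner. This takes two binary searches, each
step of which lists at most ten points. Examine all pairs of the points within
distance $\rho$, and return the shortest pair seen overall. By the previous
paragraph, this is the closest pair in $R$. The time is $\polylog(n)$.
\end{proof}

Applying Lemma~\ref{lem:box} in the same way to the triples of
Lemma~\ref{lem:list} gives linear size and polylogarithmic query time for
vertical slabs in $\R^d$. Hence the second open problem of~\cite{biniaz} has a
positive answer even if we do not pack several numbers into a cell.

\section{Future Work}\label{sec:future}

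Theorem~\ref{thm:slab} misses the natural goal by a factor of $\log^\eps n$ in
time or $\log\log n$ in space.

\begin{prb}
Can vertical slab closest pair queries be answered in $O(\log n)$ time with a
data structure of size $O(n)$?
\end{prb}

The factor $\log^\eps n$ comes from range successor queries. Any linear size
structure that answers them in time $\tau$ gives, by our proof, query time
$O((\tau+\log\log n)\log n\,(\log\log n)^4)$. Since a single access may make
$\Theta(\log n)$ such queries, reaching $O(\log n)$ seems to require another
idea.

We have made no attempt to optimize the exponent in Theorem~\ref{thm:rect}.

\begin{prb}
Can the $O(\log^2n)$ query time of Xue \emph{et al.}~\cite{xue} for
axes-parallel rectangles be attained in linear space?
\end{prb}

\end{document}
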